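\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[Dilations and the Fermionic Signature Operator]
{Dilations and the Fermionic Signature Operator \\ in Rindler Space-Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Corollary}[Thm]{Corollary}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bra}{\mathopen{<}}
\newcommand{\ket}{\mathclose{>}}
\newcommand{\Sl}{\mathopen{\prec}}
\newcommand{\Sr}{\mathclose{\succ}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Dir}{{\mathcal{D}}}
\newcommand{\Hil}{{\mathscr{H}}}
\newcommand{\scrM}{{\mathscr{M}}}
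\newcommand{\scrR}{{\mathscr{R}}}
\newcommand{\Sig}{{\mathscr{S}}}
\newcommand{\f}{{\mathfrak{f}}}

\begin{document}

\begin{abstract}
The fermionic signature operator of two-dimensional Rindler space-time is computed in position space.
This gives a short proof of the theorem of Finster, Murro and R\"oken that the operator
is essentially self-adjoint, has absolutely continuous spectrum and is a multiple of the Dirac
Hamiltonian in Rindler time. The main step is an integration by parts, based on the fact that
on the horizon the vector fields generating dilations and boosts agree up to a sign.
The method also applies in four dimensions.
A sign and a normalization factor in the earlier formulas are corrected.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A ground state of the quantized Dirac field is specified by splitting the solutions of the Dirac equation
into two subspaces. In a static space-time one can split according to the sign of the frequency.
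The {\em fermionic signature operator}~$\Sig$ of Finster and Reintjes~\cite{finite, infinite} provides
a splitting which needs no time coordinate. This operator represents the space-time integral
of the spin scalar product of two solutions, and its negative spectral subspace defines the
{\em fermionic projector (FP) state}. It is natural to ask how the two splittings are related
when both are available.

For two-dimensional Rindler space-time, the answer was found by Finster, Murro and R\"oken~\cite{rindler}.
They proved that~$\Sig$ is densely defined, that it has a self-adjoint closure with absolutely continuous
spectrum~$\R$, and that it is a multiple of the Dirac Hamiltonian~$H$ in Rindler time
(see~\cite[Lemma~4.1 and Theorems~8.1, 9.1, 10.1]{rindler}; all numbers refer to the arXiv version).
Their proof starts from pointwise decay estimates taken from~\cite{hormander, treude}.
The operator is then written in momentum space as a singular integral operator, whose kernel is
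a product of distributions. This kernel is diagonalized by summing residues, the null space is
identified with the help of the CPT transformation, and finally the eigenvalues are compared with those of~$H$.

We know of no other proof. The symmetry arguments in~\cite{symmetries} show that~$\Sig$ commutes with~$H$
and is odd under time reversal, but for the proportionality that paper refers to~\cite{rindler}.
The momentum space method was taken up in~\cite{finster+much} for computing relative entropies.
Horizons have also been treated with families of solutions of varying mass, in Rindler
space-time~\cite{drago+murro} and in black hole geometries~\cite{schwarzschild, reissner};
these constructions lead to different operators.

We here derive the relation
\[ \Sig = \frac{H}{\pi m} \]
directly. The mass term is the only part of the Dirac equation which breaks scale invariance.
For this reason, the spin scalar product of two solutions is the divergence of a current formed with the
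dilation field~$t \partial_t + x \partial_x$. On the future horizon this field equals the
boost field~$x \partial_t + t \partial_x$, and on the past horizon it equals its negative.
Subtracting or adding the boost therefore removes the flux through the horizon, and only an integral over the
surface~$\{t=0\}$ remains (Proposition~\ref{prpmain}). The decay needed for this argument follows from
current conservation (Lemma~\ref{lemmadecay}). Self-adjointness and the spectrum are read off from
the values of the solutions on the horizon. This proves the full result (Theorem~\ref{thmmain})
without plane wave solutions, distributional kernels or residues. No result of~\cite{rindler} and no
decay theorem is used. We rely only on the solvability of the Cauchy problem with finite propagation speed,
on elementary Fourier analysis and on basic facts about self-adjoint operators.

The individual techniques are classical. Converting a volume integral into a boundary integral by
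means of the dilation field goes back to Rellich~\cite{rellich}. Deriving decay by commuting with boosts
is Klainerman's vector field method~\cite{klainerman}. The restriction of a field to a Killing horizon is
used for example in~\cite{kay+wald}, and for the scalar field in two-dimensional Rindler space-time
in~\cite{moretti+pinamonti}. Lemma~\ref{lemmadense} uses Wiener's argument for the completeness of
translates in~$L^2$ (see~\cite{wiener}). The essential self-adjointness of generators of symmetries such as~$H$
is known in general~\cite[Section~3]{symmetries}.
What appears to be new is the computation of~$\Sig$ in Section~\ref{secboundary}.

The last three sections are not needed for the main theorem. In them we recover the explicit spectral
measure given in~\cite{rindler} (Theorem~\ref{thmmeasure}), the statements on quantum states
(Corollary~\ref{corstates}) and the four-dimensional result (Theorem~\ref{thm4d}).
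Our formulas deviate from those in~\cite{rindler} in two respects.
The constant of proportionality is printed there as~$-1/(\pi m)$, whereas with the convention~$i \partial_\tau \psi = H \psi$
used in both papers it is~$+1/(\pi m)$. Moreover, the four-dimensional formula needs an additional positive factor.
These discrepancies are traced at the ends of Sections~\ref{secmomentum} and~\ref{secfour}.
The separate existence statement for perturbed metrics in~\cite[Theorem~12.1]{rindler} is not considered here.

\section{Preliminaries} \label{secprelim}
We use the conventions of~\cite{rindler}. {\em Rindler space-time} is the
wedge~$\scrR = \{ |t|<x \}$ in Minkowski space~$\scrM = \R^{1,1}$. We set
\[ \gamma^0 = \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix}, \qquad
\gamma^1 = \begin{pmatrix} 0 & 1 \\ -1 & 0 \end{pmatrix}, \qquad
\Gamma := \gamma^0 \gamma^1 = \begin{pmatrix} -1 & 0 \\ 0 & 1 \end{pmatrix} . \]
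The standard scalar product~$\la .,. \ra$ on~$\C^2$ is anti-linear in its first argument, and
$\Sl \psi | \phi \Sr := \la \psi, \gamma^0 \phi \ra$ is the {\em spin scalar product}.
The Dirac equation of mass~$m>0$ is
\[ \Dir \Psi = m \Psi \qquad \text{with} \qquad
\Dir := i \gamma^0 \partial_t + i \gamma^1 \partial_x = i \gamma^0\, (\partial_t + \Gamma \partial_x) \:. \]
Applying~$\Dir$ once more gives the Klein-Gordon equation
\beq \label{KG}
(\partial_t + \partial_x)(\partial_t - \partial_x) \Psi = -m^2\, \Psi \:.
\eeq
Initial data in~$C^\infty_0(\R, \C^2)$ at time~$t=0$ determine a unique smooth solution, whose
support spreads at most with speed one. We denote the space of these solutions by~$\Hil_\scrM^\infty$.
Those with initial data supported in~$(0,\infty)$ form the subspace~$\Hil^\infty$.

If~$\Psi \in \Hil_\scrM^\infty$ and~$X$ is any smooth spinor field, the product rule gives
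\beq \label{green}
\partial_t \la \Psi, X \ra + \partial_x \la \Psi, \Gamma X \ra = -i\, \Sl \Psi \,|\, (\Dir - m) X \Sr \:.
\eeq
Integrating over the half line~$x > \pm t$, we obtain the balance law
\beq \label{balance}
\frac{d}{dt} \int_{\pm t}^\infty \la \Psi, X \ra\, dx
= \big\la \Psi, (\Gamma \mp 1) X \big\ra \big|_{x = \pm t}
- i \int_{\pm t}^\infty \Sl \Psi \,|\, (\Dir - m) X \Sr\, dx \:.
\eeq
Integrating~\eqref{green} over the whole line instead, one sees that the scalar product
\[ (\Psi | \Phi) := 2 \pi \int_{-\infty}^\infty \la \Psi, \Phi \ra|_{(t,x)}\, dx \]
of two solutions does not depend on~$t$ ({\em current conservation}). The completion of~$\Hil_\scrM^\infty$
is denoted by~$\Hil_\scrM$, and the closure of~$\Hil^\infty$ by~$\Hil$.
Since~$\{t=0,\, x>0\}$ is a Cauchy surface of the wedge, restriction to~$\scrR$ identifies~$\Hil$ with the solution space
of Rindler space-time, and~$\Hil^\infty$ with its smooth, spatially compact solutions.
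The orthogonal projection~$P$ onto~$\Hil$ multiplies the initial data by the characteristic function of~$(0,\infty)$.

The {\em space-time inner product} is
\[ \bra \Psi | \Phi \ket := \int_\scrR \Sl \Psi | \Phi \Sr\: dt\, dx \:. \]
The {\em relative fermionic signature operator}~$\Sig_\scrR : \Hil_\scrM^\infty \rightarrow \Hil_\scrM$ is defined by
\beq \label{Sdef}
\bra \Psi | \Phi \ket = (\Psi \,|\, \Sig_\scrR \Phi) \qquad \text{for all~$\Psi \in \Hil_\scrM$} \:.
\eeq
The same relation with~$\Psi \in \Hil$ and~$\Phi \in \Hil^\infty$ defines the
{\em fermionic signature operator} $\Sig : \Hil^\infty \rightarrow \Hil$.
That these operators exist is part of what we shall prove.

It remains to introduce the Hamiltonian. The Lorentz boosts act on spinor fields by
\[ (V_\tau \Psi)(t,x) := e^{-\tau \Gamma/2}\: \Psi \big( t \cosh \tau + x \sinh \tau,\; x \cosh \tau + t \sinh \tau \big) \:. \]
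They commute with~$\Dir$, and so does their generator
\beq \label{Hdef}
H := i\, \frac{d}{d\tau} V_\tau \Big|_{\tau=0} = i \Big( x \partial_t + t \partial_x - \frac{\Gamma}{2} \Big) \:.
\eeq
On the initial data of a solution, $H$ acts as the formally symmetric differential operator
\beq \label{Hdata}
-i \Gamma \Big( x \partial_x + \frac{1}{2} \Big) + m x\, \gamma^0 \:.
\eeq
In particular, $H$ leaves~$\Hil_\scrM^\infty$ and~$\Hil^\infty$ invariant.
The boosts also preserve~$\Hil^\infty$: if the initial data of~$\Psi$ are supported in~$[a,b] \subset (0,\infty)$,
then by finite propagation speed those of~$V_\tau \Psi$ are supported in~$[a e^{-|\tau|}, b e^{|\tau|}]$.
In the Rindler coordinates~$(t,x) = (\rho \sinh \tau, \rho \cosh \tau)$ and in the spinor frame carried along by the boosts,
a solution~$\Psi$ is represented by~$\psi(\tau, \rho) = (V_\tau \Psi)(0,\rho)$, so that~$i \partial_\tau \psi = H \psi$.
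Thus~$H$ is the {\em Dirac Hamiltonian in Rindler time}.

\section{Decay of Solutions in the Rindler Wedge}
We measure the part of a solution which lies in the wedge at time~$t$ by
\[ N_\Phi(t) := \bigg( \int_{|t|}^\infty |\Phi(t,x)|^2\, dx \bigg)^{\frac{1}{2}} \leq \frac{\|\Phi\|}{\sqrt{2 \pi}} \:. \]

\begin{Lemma} \label{lemmadecay}
For all~$n \in \N_0$ and~$\Phi \in \Hil_\scrM^\infty$, the function~$|t|^n N_\Phi(t)$ is bounded.
\end{Lemma}
\begin{proof}
We proceed by induction on~$n$, the case~$n=0$ being current conservation.
By finite propagation speed, there is~$R>0$ such that
\beq \label{strip}
0 \leq x - |t| \leq R \qquad \text{on~$\scrR \cap \operatorname{supp} \Phi$} \:.
\eeq
For~$\pm t \geq 0$, we can write~\eqref{Hdef} as
\[ |t|\, (\partial_t \pm \partial_x) = -(x-|t|)\, \partial_t - i H + \frac{\Gamma}{2} \:. \]
We apply both sides to~$\Phi_\pm := (\partial_t \mp \partial_x) \Phi$. By~\eqref{KG}, the left side becomes~$-m^2 |t|\, \Phi$. Hence
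\[ m^2\, |t|\, N_\Phi(t) \leq R\, N_{\partial_t \Phi_\pm}(t) + N_{H \Phi_\pm}(t) + \frac{1}{2}\, N_{\Phi_\pm}(t) \:. \]
Since~$\partial_t \Phi_\pm$, $H \Phi_\pm$ and~$\Phi_\pm$ again belong to~$\Hil_\scrM^\infty$, this is the induction step.
\end{proof}

By the Schwarz inequality, it follows that for~$\Psi \in \Hil_\scrM$ and~$\Phi \in \Hil_\scrM^\infty$,
\beq \label{bound}
\int_\scrR \big| \Sl \Psi | \Phi \Sr \big|\, dt\, dx \leq \int_{-\infty}^\infty N_\Psi(t)\, N_\Phi(t)\, dt \leq c(\Phi)\, \|\Psi\| \:.
\eeq
Thus the integral in~\eqref{Sdef} converges absolutely and depends continuously on~$\Psi$.

\section{The Space-Time Inner Product as a Boundary Term} \label{secboundary}
We come to the main step.

\begin{Prp} \label{prpmain}
For all~$\Psi \in \Hil_\scrM$ and~$\Phi \in \Hil_\scrM^\infty$,
\[ \bra \Psi | \Phi \ket = \frac{1}{\pi m}\: (\Psi \,|\, P H \Phi) \:. \]
\end{Prp}
\begin{proof}
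In view of~\eqref{bound}, we may assume that~$\Psi \in \Hil_\scrM^\infty$. The generator of dilations
\[ A := i \Big( t \partial_t + x \partial_x + \frac{1}{2} \Big) \]
satisfies~$[\Dir, A] = i \Dir$, whereas~$[\Dir, H]=0$. Therefore, the spinor fields
\beq \label{Xdef}
X_\pm := (A \mp H)\, \Phi = i\, (x \mp t)\, (\partial_x \mp \partial_t) \Phi + \frac{i}{2}\, (1 \pm \Gamma)\, \Phi
\eeq
both solve the equation~$(\Dir - m) X_\pm = i m \Phi$. Moreover, since~$\Gamma^2=1$, the right side of~\eqref{Xdef} shows
that~$(\Gamma \mp 1) X_\pm$ vanishes on the line~$x = \pm t$. The balance law~\eqref{balance} thus reduces to
\[ F_\pm'(t) = m \int_{\pm t}^\infty \Sl \Psi | \Phi \Sr\, dx \qquad \text{for} \qquad
F_\pm(t) := \int_{\pm t}^\infty \la \Psi, X_\pm \ra\, dx \:. \]
By~\eqref{strip} and~\eqref{Xdef}, we have~$|F_\pm| \leq N_\Psi\, (R\, N_{\Phi_\pm} + N_\Phi)$ for~$\pm t \geq 0$.
Hence~$F_\pm(t) \rightarrow 0$ as~$t \rightarrow \pm \infty$ by Lemma~\ref{lemmadecay}.
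Integrating~$F_+'$ over~$t>0$ and~$F_-'$ over~$t<0$, we conclude that
\[ m\, \bra \Psi | \Phi \ket = F_-(0) - F_+(0) = 2 \int_0^\infty \la \Psi, H \Phi \ra|_{(0,x)}\, dx
= \frac{1}{\pi}\: (\Psi \,|\, P H \Phi) \:. \qedhere \]
\end{proof}

\section{Diagonalizing the Hamiltonian on the Horizon} \label{sechorizon}
On the future horizon, parametrized by~$t=x=e^r$, the boosts act as translations in~$r$.
We restrict the first component of a solution~$\Psi \in \Hil_\scrM^\infty$ to this ray and take the
Fourier transform,
\[ f_\Psi(r) := \sqrt{4 \pi}\: e^{r/2}\, \Psi_1(e^r, e^r) \:, \qquad
(W \Psi)(\ell) := \frac{1}{\sqrt{2 \pi}} \int_{-\infty}^\infty f_\Psi(r)\, e^{i \ell r}\, dr \:. \]
The definitions of~$V_\tau$ and~$H$ give
\beq \label{translate}
f_{V_\tau \Psi}(r) = f_\Psi(r+\tau) \qquad \text{and} \qquad f_{H \Psi} = i f_\Psi' \:.
\eeq

\begin{Lemma} \label{lemmaW}
The mapping~$W$ extends to a bounded operator~$\Hil_\scrM \rightarrow L^2(\R)$ with~$W^* W = P$. Moreover,
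$W H \Psi = \ell\, W \Psi$ for all~$\Psi \in \Hil_\scrM^\infty$.
\end{Lemma}
\begin{proof}
For~$t>0$, the balance law~\eqref{balance} with~$X=\Psi$ states that the derivative of~$N_\Psi(t)^2$ is~$-2\, |\Psi_1(t,t)|^2$.
Since~$N_\Psi$ tends to zero at infinity,
\beq \label{tail}
\int_r^\infty |f_\Psi|^2 = 4 \pi \int_{e^r}^\infty |\Psi_1(t,t)|^2\, dt = 2 \pi\, N_\Psi(e^r)^2 \:.
\eeq
Letting~$r \rightarrow -\infty$ and using Plancherel's theorem, we get~$\|W \Psi\| = \|P \Psi\|$, which is the first claim.
The second claim is the Fourier transform of the identity~$f_{H \Psi} = i f_\Psi'$, in which~$f_\Psi$ and~$f_{H\Psi}$ are now
known to be square integrable.
\end{proof}

\begin{Lemma} \label{lemmadense}
For either sign, the space~$W (H \pm i)\, \Hil^\infty$ is dense in~$L^2(\R)$.
\end{Lemma}
\begin{proof}
We fix a non-zero~$\Psi \in \Hil^\infty$. As~$\Psi$ vanishes near the origin, $f_\Psi(r)$ is zero for all sufficiently negative~$r$.
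By Lemma~\ref{lemmadecay}, the integral~\eqref{tail} decays faster than any exponential as~$r \rightarrow \infty$.
Hence~$W \Psi$ is an entire function. Being non-zero, it has only isolated zeros.

Suppose that~$h \in L^2(\R)$ is orthogonal to~$W (H \pm i)\, \Hil^\infty$. Since~$V_\tau \Psi \in \Hil^\infty$, we
infer from~\eqref{translate} and Lemma~\ref{lemmaW} that
\[ \int_{-\infty}^\infty \overline{h(\ell)}\: (\ell \pm i)\, (W \Psi)(\ell)\; e^{-i \ell \tau}\, d\ell = 0 \qquad \text{for all~$\tau \in \R$}\:. \]
Thus the integrable function~$\overline{h}\, (\ell \pm i)\, W \Psi$ has vanishing Fourier transform, and therefore~$h=0$.
\end{proof}

\section{The Fermionic Signature Operator and the Hamiltonian}
Combining the previous results gives the main theorem. We denote closures by a bar;
in particular, $\overline{H}$ is the closure of~$H|_{\Hil^\infty}$ in~$\Hil$.

\begin{Thm} \label{thmmain}
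In two-dimensional Rindler space-time, the following statements hold.
\begin{itemize}
\item[(i)] The fermionic signature operator~$\Sig$ is well-defined and essentially self-adjoint on~$\Hil^\infty$, and
\[ \overline{\Sig} = \frac{\overline{H}}{\pi m} \:. \]
Here~$\overline{H}$ generates the evolution in Rindler time, i.e.\ $e^{-i \tau \overline{H}} = V_\tau$ on~$\Hil^\infty$.
\item[(ii)] The mapping~$W : \Hil \rightarrow L^2(\R)$ is unitary and transforms~$\overline{\Sig}$ into multiplication by~$\ell/(\pi m)$.
In particular, $\overline{\Sig}$ is unbounded, and its spectrum is simple, purely absolutely continuous and equal to~$\R$.
\item[(iii)] The relative operator~$\Sig_\scrR$ is well-defined and essentially self-adjoint on~$\Hil_\scrM^\infty$, and
\[ \overline{\Sig}_\scrR = \overline{\Sig} \oplus 0 \qquad \text{on} \qquad \Hil_\scrM = \Hil \oplus \Hil^\perp \:. \]
Thus its kernel is~$\Hil^\perp$, its point spectrum is~$\{0\}$, and its absolutely continuous spectrum is~$\R$.
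\end{itemize}
\end{Thm}
\begin{proof}
By Proposition~\ref{prpmain}, both operators exist and are given by
\beq \label{SPH}
\pi m\, \Sig_\scrR = P H \quad \text{on~$\Hil_\scrM^\infty$} \:, \qquad \pi m\, \Sig = H \quad \text{on~$\Hil^\infty$} \:.
\eeq
The restriction~$W_0 := W|_\Hil$ is isometric by Lemma~\ref{lemmaW} and has dense range by Lemma~\ref{lemmadense}.
Hence it is unitary, and~$W_0^{-1} \ell\, W_0$ (with its maximal domain) is a self-adjoint extension of~$H|_{\Hil^\infty}$.
Lemma~\ref{lemmadense} now says that both spaces~$(H \pm i)\, \Hil^\infty$ are dense in~$\Hil$. For a symmetric operator,
this is equivalent to essential self-adjointness (see~\cite[Corollary to Theorem~VIII.3]{reed+simon}).
Therefore~$\overline{H} = W_0^{-1} \ell\, W_0$. Together with~\eqref{translate}, this proves~(i) and~(ii).

Let~$\Phi \in \Hil_\scrM^\infty$. By Lemma~\ref{lemmaW}, $W = W_0 P$ and~$W_0 P H \Phi = \ell\, W_0 P \Phi$. This means that~$P \Phi$
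lies in the domain of~$\overline{H}$ and that~$P H \Phi = \overline{H} P \Phi$. Thus~$\Sig_\scrR$ is a restriction of the
self-adjoint operator~$\overline{\Sig} \oplus 0$. Its domain is a core for this operator, because it contains~$\Hil^\infty$ as well as
a dense subspace of~$\Hil^\perp$, namely the solutions with initial data in~$C^\infty_0((-\infty,0), \C^2)$.
\end{proof}

\section{The Spectral Measure in Momentum Space} \label{secmomentum}
In~\cite[Theorems~8.1 and~9.1]{rindler}, the domains and spectral measures are expressed in terms of plane waves.
For completeness, we now deduce these formulas. For~$s = \pm 1$ and~$\alpha \in \R$, consider the solutions
\[ e_{s,\alpha}(t,x) := \f(s,\alpha)\: e^{-i m s\, (t \cosh \alpha - x \sinh \alpha)} \:, \qquad
\f(s,\alpha) := \frac{1}{\sqrt{2}} \begin{pmatrix} e^{-\alpha/2} \\ s\, e^{\alpha/2} \end{pmatrix} \]
(this is the spinor in~\cite[eq.~(5.3)]{rindler}, where~$\omega-k$ must be read as~$\omega+k$ for the Dirac equation to hold).
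To~$\Psi \in \Hil_\scrM^\infty$ we associate the functions
\begin{align}
g_\Psi(s,\alpha) &:= 2 m s \int_{-\infty}^\infty \la e_{s,\alpha}, \Psi \ra|_{(0,x)}\, dx \notag \\
&\phantom{:}= \sqrt{2}\, m \int_{-\infty}^\infty \big( s\, e^{-\alpha/2}\, \Psi_1 + e^{\alpha/2}\, \Psi_2 \big)\big|_{(0,x)}\:
e^{-i m s x \sinh \alpha}\, dx \:, \label{gdef} \\
(U \Psi)(s,\ell) &:= \frac{1}{\sqrt{8 \pi m}} \int_{-\infty}^\infty g_\Psi(s,\alpha)\, e^{i \ell \alpha}\, d\alpha \:. \notag
\end{align}
The two spinors~$\f(1,\alpha)$ and~$\f(-1,-\alpha)$ of momentum~$k = m \sinh \alpha$ are orthogonal in~$\C^2$ and have squared
length~$\cosh \alpha$. As~$dk = m \cosh \alpha\, d\alpha$, Plancherel's theorem shows that~$U$ extends to a unitary
operator~$\Hil_\scrM \rightarrow L^2(\R, \C^2)$, with the components ordered as~$s=1,-1$. This is the operator in~\cite[eq.~(8.1)]{rindler}.

\begin{Thm} \label{thmmeasure}
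The operator~$U\, \overline{\Sig}_\scrR\, U^{-1}$ is multiplication by~$\frac{\ell}{\pi m}\, \widehat{L}(\ell)$ on its maximal domain, where~$\widehat{L}(\ell)$
is the orthogonal projection
\[ \widehat{L}(\ell) = \frac{1}{2 \cosh (\pi \ell)} \begin{pmatrix} e^{\pi \ell} & -i \\ i & e^{-\pi \ell} \end{pmatrix} . \]
The spectral projection of~$\overline{\Sig}_\scrR$ for a Borel set~$\Omega \subset \R$ is
\[ E_\Omega = U^{-1} \Big( \chi_\Omega(0)\, \big(1 - \widehat{L} \big) + \chi_\Omega \Big( \frac{\ell}{\pi m} \Big)\, \widehat{L} \Big)\, U \:, \]
and that of~$\overline{\Sig}$ is obtained by restricting the second summand to~$\Hil$.
\end{Thm}
\begin{proof}
We transform the two factors in~\eqref{SPH}. Since~$e_{s,\alpha} = V_{-\alpha}\, e_{s,0}$, we
have $H e_{s,\alpha} = -i \partial_\alpha e_{s,\alpha}$. The symmetry of~\eqref{Hdata} then yields
\beq \label{Hmom}
g_{H \Psi} = i \partial_\alpha\, g_\Psi \qquad \text{and thus} \qquad U H \Psi = \ell\, U \Psi \:.
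\eeq
The projection~$P$ is found by the analytic continuation familiar from~\cite{unruh, bisognano+wichmann}.
Let the initial data of~$\Psi \in \Hil_\scrM^\infty$ be supported in~$\{\pm x>0\}$. Then~$g_\Psi(1,.)$ is entire.
In the strip~$0 \leq \mp \operatorname{Im} \alpha \leq \pi$ we have~$|e^{-imx \sinh \alpha}| \leq 1$ on the support of the data, so that one
integration by parts in~\eqref{gdef} gives~$|g_\Psi(1,\alpha)| \leq C\, e^{-|\operatorname{Re} \alpha|/2}$.
Moreover, $g_\Psi(1, \alpha \mp i \pi) = \mp i\, g_\Psi(-1,\alpha)$. Moving the contour across the strip, we obtain
\[ (U \Psi)(1,\ell) = \mp i\, e^{\pm \pi \ell}\, (U \Psi)(-1,\ell) \:. \]
This means that~$\widehat{L}\, U \Psi = U \Psi$ for the upper sign and~$\widehat{L}\, U \Psi = 0$ for the lower sign.
By density, $U P = \widehat{L}\, U$.

Hence the self-adjoint multiplication operator~$\frac{\ell}{\pi m} \widehat{L}$ extends~$U \Sig_\scrR U^{-1}$.
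By Theorem~\ref{thmmain}~(iii), it coincides with the closure. The spectral projections are obtained pointwise in~$\ell$.
\end{proof}

We thus obtain exactly the operator computed in~\cite[Theorem~8.1]{rindler}.
The opposite sign in~\cite[Theorem~10.1]{rindler} arises only in the comparison with the Hamiltonian,
where~$H$ is taken to act on the coefficients~$g_\Psi$ as~$-i \partial_\alpha$.
This is its action on the plane waves~$e_{s,\alpha}$; on the coefficients it acts according to~\eqref{Hmom}.

\section{Applications: Ground State and Thermal States}
Every operator~$Q$ on~$\Hil$ with~$0 \leq Q \leq 1$ is the one-particle density operator of a unique gauge-invariant quasi-free state
of the Dirac field (see~\cite{araki}). The FP state corresponds to~$Q = \chi_{(-\infty,0)}(\overline{\Sig})$,
and the Fulling-Rindler vacuum~\cite{fulling} to~$Q = \chi_{(-\infty,0)}(\overline{H})$.
The thermal state of inverse temperature~$\beta$ is given by the Fermi-Dirac distribution~$Q = (1+e^{\beta \overline{H}})^{-1}$,
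and for~$\beta = 2 \pi$ it is the Unruh state~\cite{unruh}. Theorem~\ref{thmmain}~(i) therefore
gives~\cite[Corollaries~11.1 and~11.2]{rindler} in unchanged form:

\begin{Corollary} \label{corstates}
In two-dimensional Rindler space-time, the FP state is the Fulling-Rindler vacuum.
The density operator~$(1 + e^{\beta \pi m \overline{\Sig}})^{-1}$ defines the thermal state of inverse temperature~$\beta$.
\end{Corollary}

\section{Extension to Four Dimensions} \label{secfour}
We finally consider the wedge~$\{|t|<x\}$ in~$\R^{1,3}$. Spinors now have four components, the matrix~$\gamma^0$ is Hermitian,
and~$\gamma^1, \gamma^2, \gamma^3$ are anti-Hermitian. As in~\cite[Section~13]{rindler}, we fix the transversal momenta and
consider solutions of the form~$e^{i k_y y + i k_z z}\, \Psi(t,x)$. Keeping the notation~$\Dir = i \gamma^0 \partial_t + i \gamma^1 \partial_x$
and~$\Gamma = \gamma^0 \gamma^1$, the Dirac equation becomes
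\beq \label{Dir4}
\Dir \Psi = (m + \kappa)\, \Psi \qquad \text{with} \qquad \kappa := k_y \gamma^2 + k_z \gamma^3 \:.
\eeq
The matrix~$\kappa$ anti-commutes with~$\Dir$ and commutes with~$\Gamma$. Furthermore,
\[ (m - \kappa)(m + \kappa) = \widetilde{m}^2 \qquad \text{with} \qquad \widetilde{m} := \sqrt{m^2 + k_y^2 + k_z^2} \:. \]
The solution spaces, inner products and operators for~\eqref{Dir4} are defined as in Section~\ref{secprelim}.

\begin{Thm} \label{thm4d}
For fixed~$k_y$ and~$k_z$, the fermionic signature operator is well-defined and essentially self-adjoint on~$\Hil^\infty$. It is given by
\beq \label{S4}
\Sig = \frac{m}{\pi \widetilde{m}^2}\: H - \frac{1}{2 \pi \widetilde{m}^2}\: \gamma^0 \gamma^1 \big( \gamma^2 \partial_y + \gamma^3 \partial_z \big) \:,
\eeq
where~$\partial_y = i k_y$ and~$\partial_z = i k_z$. Its closure has the purely absolutely continuous spectrum~$\R$ with multiplicity two.
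\end{Thm}
\begin{proof}
Since~$\gamma^0 \kappa$ is Hermitian, the identities~\eqref{green} and~\eqref{balance} hold with~$m$ replaced by~$m+\kappa$.
The Klein-Gordon equation holds with mass~$\widetilde{m}$. Hence Lemma~\ref{lemmadecay} and~\eqref{bound} remain valid.
In the proof of Proposition~\ref{prpmain}, we now choose
\[ X_\pm := m\, (A \mp H)\, \Phi + \frac{i}{2}\, (1 \pm \Gamma)\, \kappa\, \Phi \:. \]
Again, $(\Gamma \mp 1) X_\pm$ vanishes on the line~$x = \pm t$, and~$F_\pm(t) \rightarrow 0$ as~$t \rightarrow \pm \infty$.
The operators~$H$ and~$\Gamma \kappa$ map solutions to solutions, while
\[ (\Dir - m - \kappa)\, A \Phi = i\, (m+\kappa)\, \Phi \:, \qquad (\Dir - m - \kappa)\, \kappa \Phi = -2 \kappa\, (m+\kappa)\, \Phi \:. \]
Therefore~$(\Dir - m - \kappa) X_\pm = i \widetilde{m}^2\, \Phi$, and the same integration gives
\[ \widetilde{m}^2\, \bra \Psi | \Phi \ket = F_-(0) - F_+(0) = \frac{1}{2 \pi}\: \big( \Psi \,\big|\, P\, (2 m H - i \Gamma \kappa)\, \Phi \big) \:. \]
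This is~\eqref{S4}.

After a rotation in the $yz$-plane, we may assume that~$\kappa = k \gamma^2$. The matrix~$J := i \Gamma \gamma^2$ is a
trace-free Hermitian involution which commutes with~$\gamma^0$, $\gamma^1$ and~$\kappa$. Hence the solution space is the orthogonal
sum of the spaces of solutions with values in the two-dimensional eigenspaces~$\{J = \pm 1\}$.
On each of these eigenspaces, $\Gamma$ has the simple eigenvalues~$1$ and~$-1$, because it anti-commutes with~$\gamma^0$.
Taking for~$\Psi_1$ the component with~$\Gamma=-1$, Section~\ref{sechorizon} and the proof of Theorem~\ref{thmmain} apply to each summand.
They show that~$\Sig$ is essentially self-adjoint there, with closure unitarily equivalent to multiplication
by~$(2 m \ell \mp k)/(2 \pi \widetilde{m}^2)$ on~$L^2(\R)$.
\end{proof}

Apart from the sign of~$H$ discussed above, the operator~\eqref{S4} is~$m/\widetilde{m}$ times the one in~\cite[Theorem~13.2]{rindler}.
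The reason is that in the momentum space computation, the Fourier transform of the characteristic function of the wedge is to be
evaluated for momenta of mass~$\widetilde{m}$. This changes the prefactor of the kernels~$I^a_\varepsilon$
in~\cite[Section~13]{rindler} from~$1/(4 \pi^2 m)$ to~$1/(4 \pi^2 \widetilde{m})$.
Being positive, the factor~$m/\widetilde{m}$ has no effect on the FP state.

\end{document}
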